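\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[2]{\par\medskip\noindent{\it #1:} #2\par\smallskip\noindent}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Isotropic realizability of current fields\\ up to a small deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which fields a smooth isotropic conductor can produce once an arbitrarily small deformation of space is allowed. Let $e$ be a curl free field and $j$ a divergence free field, both smooth and periodic in $\RR^d$, with $e\cdot j>0$. We prove that a smooth diffeomorphism, uniformly as close to the identity as we wish, transforms them into an exact solution of Ohm's law with a smooth scalar conductivity $\sigma$. One can impose $\alpha<\sigma<\beta$ as soon as $|j|^2+\alpha\beta|e|^2+2\sqrt{\alpha\beta}\,|e\wedge j|<(\alpha+\beta)\,e\cdot j$, and the non-strict inequality is necessary. It follows that a non-vanishing periodic current is isotropically realizable up to a deformation if and only if its rotation set does not contain $0$. In dimension three, every area-preserving map of the torus which is isotopic to the identity is the return map of an isotropic current. Moreover, chaotic current lines are generic, and transverse dispersion occurs in smooth isotropic media of arbitrarily low contrast, contrary to what has been asserted for Darcy flows.
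\end{abstract}

\section{Introduction}
The fields in a periodic composite conductor (see \cite{Mil}) obey the equations
\begin{equation}\label{Ohm}
j=\sigma e,\qquad \dv j=0,\qquad \curl e=0,
\end{equation}
and their averages define the effective conductivity through $\langle j\rangle=\sigma^*\langle e\rangle$. A scalar $\sigma$ generally leads to an anisotropic $\sigma^*$, and by Marino and Spagnolo \cite{MaSp} every anisotropic conductivity is a homogenized limit of scalar ones. Such a limit retains the local averages of the fields, but it forgets the current lines. The realizability problem is about the fields themselves: which ones solve \eqref{Ohm} exactly for some scalar $\sigma>0$? The same question arises in transformation optics \cite{PSS}, where the desired fields are obtained by deforming space, at the price of an anisotropic medium.

Briane, Milton and Treibergs \cite{BMT} showed that a smooth non-vanishing periodic electric field is isotropically realizable in $\RR^d$, but not always in the torus (see also \cite{Bri}). Current fields are more rigid, as shown by Briane and Milton:

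\begin{Thm}[\cite{BM}, Proposition 2.2 and Theorem 2.4]\label{thm.BM}
Let $j\in C^2(\RR^3)^3$ be a non-vanishing divergence free field. It is locally of the form $\sigma\nabla u$ with a scalar $\sigma>0$ if and only if
\begin{equation}\label{Frob}
j\cdot\curl j=0.
\end{equation}
It is globally of this form if in addition $\curl j$ does not vanish, and the composition of the suitably normalized flows along $j$, $\curl j$ and $j\times\curl j$ is a global system of coordinates.
\end{Thm}

Condition \eqref{Frob} is not preserved by changes of variables. It therefore leaves open which patterns of current lines an isotropic conductor can produce. In dimension two, isothermal coordinates make any conductivity isotropic \cite{Syl}. In dimension three there are no such coordinates, and the question has been debated for Darcy's law, which is again \eqref{Ohm}. The calculations of \cite{ADK}, and a dilute model with discontinuous coefficients \cite{JSBD}, indicate that the streamlines disperse transversally. On the other hand, it is asserted in \cite{LDBL} and \cite[Section~2.2]{LTMD} that, for a smooth scalar $\sigma$ and in the absence of stagnation points, \eqref{Frob} rules out both chaos and transverse dispersion.

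We prove that isotropy puts no restriction on the pattern of a non-vanishing current. Let $e$ and $j$ be the smooth non-vanishing fields of any periodic anisotropic conductor. Then (Theorem~\ref{thm.main}) there is a smooth diffeomorphism $\ph$, arbitrarily close to the identity in the uniform norm, such that the transformed fields satisfy
\[
\ph^*j=\sigma\,\ph^*e\qquad\mbox{with a smooth scalar }\sigma>0 .
\]
All the equipotentials and current lines, with their voltages and fluxes, are thus reproduced exactly. The construction is local, and it comes with the optimal contrast: we get $\alpha<\sigma<\beta$ provided that
\begin{equation}\label{Q}
Q_{\alpha,\beta}(e,j):=|j|^2+\alpha\beta\,|e|^2+2\sqrt{\alpha\beta}\,|e\wedge j|-(\alpha+\beta)\,e\cdot j
\end{equation}
is negative, while $Q_{\alpha,\beta}(e,j)\le0$ is necessary. This solves the realizability problem in the torus, up to a change of variables, for all smooth non-vanishing currents, and also for currents whose zeros have simple non-zero eigenvalues (Theorem~\ref{thm.torus}). It also shows that the assertions on Darcy flows recalled above do not hold for general smooth isotropic media. In fact chaos is present for an open and dense set of the conductivities without stagnation point (Proposition~\ref{pro.generic}).

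The inequality $Q_{\alpha,\beta}\le0$ is an explicit form of the description of the weak limits of solutions of \eqref{Ohm} due to Raitums \cite{Rai} and Tartar \cite{Tar}. What is new is that weak convergence can be replaced by an exact smooth equivalence. The closest exact result known to us is the scalarization theorem of \cite{OAI}. There, flux waves combined with changes of variables replace an anisotropic conductivity by a scalar one having the same Cauchy data for two given solutions. That conductivity is only measurable, and no equivalence of the current lines is claimed.

The proof has two parts. We first perform laminations by means of diffeomorphisms, in the spirit of convex integration \cite{Nas1,Gro}, until the angle between $e$ and $j$ is uniformly small. We then remove this angle exactly, which is a control problem. A small wave travelling on the equipotentials makes their orthogonal trajectories drift sideways, at second order in its amplitude. This is the mechanism of oscillating controls \cite{KuJa}. We show that a superposition of such waves produces any prescribed small drift, by an iteration with smoothing of Nash type \cite{Nas2} (see \cite{AgCa} for another use of this technique in the control of diffeomorphisms).

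Section~\ref{s.res} contains the realizability results and their proofs. Section~\ref{s.exa} applies them to the current lines of three-dimensional isotropic conductors.

\subsubsection*{Notations}
\begin{itemize}
\item Smooth means $C^\infty$. We let $d\ge2$ and $n:=d-1$. The canonical basis of $\RR^d$ is $(\ee_1,\dots,\ee_d)$, and $\TT:=\RR/\ZZ$.
\item $\Omega$ is either an open set of $\RR^d$, or the quotient of $\RR^d$ by a lattice. In the second case $\langle\cdot\rangle$ is the average over $\Omega$.
\item $B_R$ and $B'_R$ are the open balls of radius $R$ centered at $0$ in $\RR^d$ and $\RR^n$.
\item $|e\wedge j|:=\big(|e|^2|j|^2-(e\cdot j)^2\big)^{1/2}$.
\item $D\ph:=[\partial_k\ph_i]_{i,k}$, and $\|f\|_k:=\max_{i\le k}\sup|D^if|$.
\end{itemize}

\section{Results of realizability}\label{s.res}
\subsection{Realizability up to a deformation}

\begin{Def}
A \emph{pair} in $\Omega$ is a couple $(e,j)$ of smooth vector fields with $\curl e=0$ and $\dv j=0$. Its transform by an orientation-preserving diffeomorphism $\ph$ is the pair
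\[
\ph^*e:=D\ph^T\,(e\circ\ph),\qquad \ph^*j:=\det(D\ph)\,D\ph^{-1}(j\circ\ph),
\]
where $D\ph^{-1}$ is the inverse matrix of $D\ph$. An \emph{$\ep$-deformation supported in} $U\subset\Omega$ is a smooth orientation-preserving diffeomorphism of $\Omega$, equal to the identity outside a compact subset of $U$, with $\|\ph-\id\|_0\le\ep$. In the torus this bound refers to a lift for which $\ph-\id$ is periodic.
\end{Def}

The map $\ph$ sends the equipotentials and the current lines of the transformed pair onto those of $(e,j)$, and it preserves voltages and fluxes. In the torus a deformation leaves $\langle e\rangle$ and $\langle j\rangle$ unchanged. Note also that
\begin{equation}\label{energy}
\ph^*e\cdot\ph^*j=\det(D\ph)\,(e\cdot j)\circ\ph .
\end{equation}

Our main result is the following.

\begin{Thm}\label{thm.main}
Let $0<\alpha<\beta$, and let $(e,j)$ be a pair in $\Omega$.
\begin{itemize}
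\item[$i)$] Assume that $Q_{\alpha,\beta}(e,j)<0$ on a compact set $K\subset\Omega$, and that $j=\sigma_0e$ in $\Omega\setminus K$ for a smooth function $\sigma_0$ with values in $(\alpha,\beta)$. Then, for any $\ep>0$ and any open neighborhood $U$ of $K$, there exist an $\ep$-deformation $\ph$ supported in $U$ and a smooth function $\sigma:\Omega\to(\alpha,\beta)$, equal to $\sigma_0$ outside $U$, such that
\begin{equation}\label{goal}
\ph^*j=\sigma\,\ph^*e\quad\mbox{in }\Omega .
\end{equation}
\item[$ii)$] Conversely, if for any $\ep>0$ equality \eqref{goal} holds for some $\ep$-deformation and some $\sigma$ with values in $[\alpha,\beta]$, then $Q_{\alpha,\beta}(e,j)\le0$ in $\Omega$.
\end{itemize}
\end{Thm}

\begin{Rem}\label{rem.large}
In the torus one may take $K=\Omega$. If $e\cdot j>0$ on $K$, then $Q_{1/\beta,\beta}(e,j)<0$ on $K$ for large $\beta$. Hence positivity of $e\cdot j$ is all that is needed when no bounds are imposed on $\sigma$.
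\end{Rem}

\begin{Rem}
The deformation is not close to the identity in $C^1$, and it does not preserve the volume. So it preserves the current lines, but not the travel times along them.
\end{Rem}

\subsection{Exact correction of a small anisotropy}
We start with the control problem. Let $\mathscr P$ be a family of smooth symmetric $n\times n$ matrix fields on $\RR^n\times\RR$, which is bounded for each norm $\|\cdot\|_k$ and uniformly positive definite. For $P\in\mathscr P$ and $a\in C_c^\infty(\RR^n\times(0,1))$ with $|\partial_ta|\le1/2$, denote by $\Phi_a$ the map $y(0)\mapsto y(1)$ of the system
\begin{equation}\label{control}
y'=V(y,t),\qquad V:=\frac{P\,\nabla_ya}{1+\partial_ta}.
\end{equation}

\begin{Pro}\label{pro.control}
For any integer $r\ge1$ and any $\eta>0$, there exist $N$ and $\delta_0>0$ with the following property. If $P\in\mathscr P$ and $w\in C_c^\infty(B'_4)^n$ with $\|w\|_N\le\delta_0$, then there is $a\in C_c^\infty(B'_5\times(0,1))$ such that $\|a\|_r\le\eta$ and $\Phi_a=\id+w$.
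\end{Pro}

We use three classical facts of calculus in $\RR^n$ (see \cite[Appendix~A]{Hor}). The first is the interpolation inequality $\|f\|_i\le C_k\|f\|_0^{1-i/k}\|f\|_k^{i/k}$ for $i\le k$. The second is the estimate
\begin{equation}\label{tame}
\|f\circ\Phi^{-1}\|_k\le C_k\big(\|f\|_k+\|f\|_1\|\Phi-\id\|_k\big)\qquad\mbox{if }\|\Phi-\id\|_1\le 1/2 .
\end{equation}
The third concerns the convolution $S_\lambda$ with $\lambda^n\kappa(\lambda\,\cdot)$, where $\lambda\ge1$ and $\kappa$ is a real Schwartz function whose Fourier transform equals $1$ near $0$:
\begin{equation}\label{smoothing}
\|S_\lambda f\|_{k+i}\le C_{k,i}\,\lambda^i\|f\|_k,\qquad \|f-S_\lambda f\|_0\le C_k\,\lambda^{-k}\|f\|_k .
\end{equation}
The next lemma is one step of the iteration. Its constants depend only on $n$, $\mathscr P$ and their index.

\begin{Lem}\label{lem.step}
There is $\lambda_0$ such that the following holds. Let $P\in\mathscr P$, $\lambda\ge\lambda_0$, $1\le\ell\le\lambda$, $4\le R\le5-1/\ell$, $T:=\lambda^{-9}$ and $(t_0,t_0+T)\subset(0,1)$. Let $w\in C^\infty_c(B'_R)^n$ satisfy $\|w\|_1\le1$ and $0<\delta:=\|w\|_0\le\lambda^{-40}$. Then there exist $a\in C_c^\infty(B'_{R+1/\ell}\times(t_0,t_0+T))$ with $|\partial_ta|\le1/2$, and $w_+\in C_c^\infty(B'_{R+1/\ell})^n$, such that $(\id+w_+)\circ\Phi_a=\id+w$ and, for every $k\ge0$,
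\begin{align}
\|a\|_k&\le C_k\,\delta^{1/2}\lambda^{10k},\label{Ea}\\
\|w_+\|_0&\le C_0\,\delta\lambda^{-1}+C_k\,\lambda^{-k}\big(1+\|w\|_k\big),\label{Elow}\\
\|w_+\|_k&\le C_k\big(1+\|w\|_k+\delta\ell^k\big).\label{Ehigh}
\end{align}
\end{Lem}

\noindent{\bf Proof of Lemma~\ref{lem.step}.}
\step{First step}{Construction of the wave.}
Take $\chi,\tilde\chi\in C_c^\infty(B'_{R+1/\ell})$ with $\chi=1$ on $B'_R$, $\tilde\chi=1$ near the support of $\chi$, and $\|\chi\|_k+\|\tilde\chi\|_k\le C_k\ell^k$. Set
\[
\bar w:=\chi\,S_\lambda w,\qquad \theta:=\delta^{-1}P(\cdot,t_0)^{-1}\bar w,
\]
and define
\[
(h_0,\tilde h_0):=(\tilde\chi,\,y\cdot\theta),\qquad (h_l,\tilde h_l):=(\theta_l,\,\tilde\chi\,y_l)\quad\mbox{for }1\le l\le n .
\]
Since $\nabla(y\cdot\theta)=\theta+\sum_ly_l\nabla\theta_l$, we have $\sum_{l=0}^n(h_l\nabla\tilde h_l-\tilde h_l\nabla h_l)=2\theta$. Fix $g_0,\dots,g_n\in C_c^\infty(0,1)$ with disjoint supports and $\int g_l^2=1$, and put
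\[
H(y,s):=\lambda^{-1/2}\sum_{l=0}^ng_l(s)\big(h_l(y)\cos\lambda s+\tilde h_l(y)\sin\lambda s\big),\qquad
a(y,t):=\delta^{1/2}H\Big(y,\frac{t-t_0}T\Big).
\]
The functions $c:=g_l\cos\lambda s$ and $\tilde c:=g_l\sin\lambda s$ satisfy $\int cc'=\int\tilde c\tilde c'=0$ and $\int c\tilde c'=-\int\tilde cc'=\lambda/2$. Therefore
\begin{equation}\label{drift}
-\int_0^1\partial_sH\,\nabla_yH\,ds=\theta .
\end{equation}
By \eqref{smoothing} the functions $h_l,\tilde h_l$ have norm $\|\cdot\|_k$ at most $C_k\lambda^k$. This gives \eqref{Ea}, and $|\partial_ta|\le1/2$ for large $\lambda_0$.

\step{Second step}{Expansion of the flow.}
Fix $k\ge0$, and let $C$ denote constants which may depend on $k$. Put $\mu:=\ell$ if $k=0$, and $\mu:=\min\{\lambda,\ \ell+(\|w\|_k/\delta)^{1/k}\}$ otherwise. Thus
\begin{equation}\label{mu}
\ell\le\mu\le\lambda,\qquad \delta\mu^k\le C\big(\|w\|_k+\delta\ell^k\big).
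\end{equation}
We use the norms $[f]_i:=\max_{p\le i}\mu^{-p}\sup|D_y^pf|$, where the supremum is also taken over the time variable. They are the usual norms in the variable $\mu y$, so that $[fg]_i\le C[f]_i[g]_i$. Interpolation and \eqref{smoothing} yield $[\bar w]_k\le C\delta$ and $[\bar w]_{k+2}\le C\delta\lambda^2$. It follows that
\[
[\nabla_yH]_{k+1}+[\partial_sH]_{k+1}\le C\lambda^3,\qquad
[\partial_ta]_{k+1}\le C\delta^{1/2}\lambda^{12}\le C,\qquad
[V]_{k+1}\le C\delta^{1/2}\lambda^3 .
\]
Let $\Phi^t$ be the flow of \eqref{control} starting at time $t_0$. Since $V=P\nabla_ya-\partial_ta\,P\nabla_ya+(\partial_ta)^2V$, we have $\Phi_a-\id=I_1+I_2+I_3+I_4$, where the integrals are over $(t_0,t_0+T)$:
\[
I_1:=\int P\nabla_ya\,dt,\quad I_2:=-\int\partial_ta\,P\nabla_ya\,dt,\quad I_3:=\int(\partial_ta)^2V\,dt,
\]
\[
I_4:=\int\big(V(\Phi^t(\cdot),t)-V(\cdot,t)\big)\,dt .
\]
In $I_1$, the factors $\cos\lambda s$ and $\sin\lambda s$ multiply $g_l(s)P(y,t_0+Ts)$, whose derivatives are bounded. Repeated integrations by parts in $s$ give
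\begin{equation}\label{I1}
\|I_1\|_k\le C_{k,N}\,\lambda^{-N}\quad\mbox{for every }N .
\end{equation}
Next, $I_2=-\delta\int_0^1P(y,t_0+Ts)\,\partial_sH\,\nabla_yH\,ds$. Freezing $P$ at time $t_0$ and using \eqref{drift}, we get $[I_2-\bar w]_k\le C\delta T\lambda^6=C\delta\lambda^{-3}$. Moreover,
\[
[I_3]_k\le CT\delta^{3/2}\lambda^{27}\le C\delta\lambda^{-2}.
\]
Finally, in the variable $\mu y$ the field $V$ has a $C^{k+1}$ norm equal to $\mu[V]_{k+1}\le C$. Gronwall's lemma then gives $[\Phi^t-\id]_k\le CT[V]_k$, and the mean value formula gives
\[
[I_4]_k\le CT^2\mu\,[V]_{k+1}^2\le C\delta\lambda^{-11}.
\]
We have proved that
\begin{equation}\label{expansion}
\Phi_a=\id+\bar w+I_1+I_5,\qquad\mbox{with}\quad \|\bar w\|_k\le C\delta\mu^k,\quad\|I_5\|_k\le C\delta\mu^k\lambda^{-1}.
\end{equation}

\step{Third step}{The new error.}
By \eqref{I1} and \eqref{expansion} with $k=1$, we have $\|\Phi_a-\id\|_1\le1/2$ for large $\lambda_0$. Define
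\[
w_+:=(\id+w-\Phi_a)\circ\Phi_a^{-1}=(w-\bar w-I_1-I_5)\circ\Phi_a^{-1}.
\]
Since $w-\bar w=\chi\,(w-S_\lambda w)$, estimate \eqref{Elow} follows from \eqref{smoothing} and from the case $k=0$ of \eqref{I1}, \eqref{expansion}. For general $k$, \eqref{mu}, \eqref{I1} and \eqref{expansion} bound $\|\Phi_a-\id\|_k$ by the right-hand side of \eqref{Ehigh}. Then \eqref{tame} gives \eqref{Ehigh}. \qed

\medskip
\noindent{\bf Proof of Proposition~\ref{pro.control}.}
Set $p:=20r+40$ and $N:=p+2$. Let $M$ be a large integer, and for $m\ge M$ put
\[
\lambda_m:=m!\,,\qquad \ell_m:=m^2,\qquad R_m:=4+\sum_{M\le i<m}\ell_i^{-1}\le\frac92,\qquad t_m:=\frac14+\sum_{M\le i<m}\lambda_i^{-9}\le\frac34 .
\]
Take $\delta_0:=\lambda_M^{-p}$ and $w_M:=w$. We apply Lemma~\ref{lem.step} to $w_m$ with the parameters $\lambda_m,\ell_m,R_m,t_m$, and call the outcome $a_m,w_{m+1}$. If some $w_m$ vanishes, we stop. We claim that
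\begin{equation}\label{induction}
\delta_m:=\|w_m\|_0\le\lambda_m^{-p},\qquad \|w_m\|_N\le\lambda_m .
\end{equation}
This holds for $m=M$. If it holds for $m$, then $\|w_m\|_1\le1$ by interpolation, so the lemma applies. By \eqref{Elow} and \eqref{Ehigh} with $k=N$ we get $\delta_{m+1}\le C\lambda_m^{-p-1}$ and $\|w_{m+1}\|_N\le C\lambda_m$, with $C$ independent of $m$ and $M$. As $\lambda_{m+1}=(m+1)\lambda_m$, this gives \eqref{induction} at rank $m+1$ when $M$ is large. By \eqref{Ea} we may also assume that $\sum_m\|a_m\|_r\le C\sum_m\lambda_m^{-20}\le\eta$.

Now let $k\ge2$ be arbitrary. The sequence $\delta_m\ell_m^k$ is bounded, so \eqref{Ehigh} shows that $\|w_m\|_k$ grows at most geometrically in $m$. In particular $\|w_m\|_k=O(\lambda_m)$. By \eqref{Elow} the numbers $x_m:=\delta_m\lambda_m^{k-2}$ satisfy
\[
x_{m+1}\le C\,\frac{(m+1)^{k-2}}{m!}\,(x_m+1),
\]
hence they are bounded. Thus $\delta_m$ decays faster than any power of $\lambda_m$, and by \eqref{Ea} the series $a:=\sum_ma_m$ converges in every $C^k$.

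The $a_m$ are supported in successive disjoint time intervals, so that
\[
(\id+w_{m+1})\circ\Phi_{a_M+\dots+a_m}=\id+w .
\]
Letting $m\to\infty$ we obtain $\Phi_a=\id+w$. \qed

\medskip
We now turn this control result into a statement about fields.

\begin{Lem}\label{lem.local}
There is $c_d>0$ with the following property. Let $\mathscr B$ be a family of smooth gradient fields on $\overline{B_{10}}$, bounded for each norm $\|\cdot\|_k$, with $\|e-\ee_d\|_1\le c_d$ for $e\in\mathscr B$. For any $r$ and $\eta>0$ there exist $N$ and $\delta_0>0$ such that, if $e\in\mathscr B$ and $W\in C_c^\infty(B_3)^d$ satisfy $W\cdot e=0$ and $\|W\|_N\le\delta_0$, then there is a deformation $\ph$ supported in $B_{10}$ with $\|\ph-\id\|_r\le\eta$ and
\begin{equation}\label{normal}
D\ph^{-1}\Big(\frac e{|e|^2}+W\Big)\circ\ph=\frac{\ph^*e}{|\ph^*e|^2}.
\end{equation}
\end{Lem}

\begin{proof}
Write $e=\nabla u$ with $u(0)=0$. For $|y|\le6$ and $|t|\le6$, let $\Psi(y,t)$ be the position at time $t$ of the trajectory of $e/|e|^2$ which starts from the point of $\{u=0\}$ with first coordinates $y$. For small $c_d$, the map $\Psi$ is a diffeomorphism onto its image in $B_{10}$, close to the identity in $C^1$, and $\Psi(B'_4\times(-4,4))\supset B_3$. The derivatives of $\Psi^{\pm1}$ are bounded uniformly over $\mathscr B$.

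We work in the coordinates $(y,t)$. There $u=t$, $e/|e|^2=\partial_t$, and the Euclidean metric reads $f^2dt^2+G\,dy\cdot dy$. The matrices $P:=f^2G^{-1}$, extended from $B'_5\times(0,1)$ by means of a cut-off, form a family $\mathscr P$ as above.

The field $W$ has no component along $\partial_t$. Hence the trajectory of $Y:=\partial_t+W$ issued from $(y,-5)$ reaches $(y+w(y),5)$, where $w\in C^\infty_c(B'_4)^n$ is small in any given norm when $W$ is. Let $a$ be given by Proposition~\ref{pro.control}, and set $\tilde u:=t+a$. The Euclidean gradient of $\tilde u$ has the components $\big(G^{-1}\nabla_ya,\ f^{-2}(1+\partial_ta)\big)$, so it is a positive multiple of $\partial_t+V$. Therefore the trajectory of $\tilde Y:=\nabla\tilde u/|\nabla\tilde u|^2$ issued from $(y,-5)$ also reaches $(y+w(y),5)$. It does so at time $10$, because $\tilde u$ increases at unit rate along $\tilde Y$.

Let $F(y,s)$ and $\tilde F(y,s)$ be the positions at time $s$ of these two trajectories. Both maps are diffeomorphisms from $B'_6\times[0,10]$ onto $B'_6\times[-5,5]$. They agree for $|y|\ge5$, for $s\le1$ and for $s\ge9$. Hence $\ph:=F\circ\tilde F^{-1}$ extends by the identity. It sends $\tilde Y$ to $Y$, and $u\circ\ph=\tilde u$, which is \eqref{normal}. Finally, $F$ and $\tilde F$ are $C^r$-close to $(y,s)\mapsto(y,s-5)$ when $W$ and $a$ are small in $C^{r+2}$.
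\end{proof}

Where $e\cdot j>0$, we measure the anisotropy of a pair by the field
\[
Z(e,j):=\frac j{e\cdot j}-\frac e{|e|^2}.
\]
It is orthogonal to $e$, and it vanishes exactly where $j$ is a positive multiple of $e$.

\begin{Pro}\label{pro.exact}
Let $K'$ be a compact subset of an open set $U\subset\Omega$. Let $(e^\nu,j^\nu)$ be a sequence of pairs such that $e^\nu\cdot j^\nu\ge c>0$ in $U$, and $Z^\nu:=Z(e^\nu,j^\nu)=0$ in $U\setminus K'$. Assume that there are $\rho_\nu\in(0,1]$ such that, for every $k\ge0$,
\begin{equation}\label{scale}
\rho_\nu^k\sup_U|D^k(e^\nu,j^\nu)|=O(1),\qquad \rho_\nu^k\sup_U|D^kZ^\nu|\to0 .
\end{equation}
Then for large $\nu$ there are deformations $\ph_\nu$ supported in $U$ such that $Z(\ph_\nu^*e^\nu,\ph_\nu^*j^\nu)=0$ in $U$ and, for every $k\ge0$,
\begin{equation}\label{negl}
\rho_\nu^{k-1}\sup|D^k(\ph_\nu-\id)|\to0,\qquad
\rho_\nu^k\sup\big|D^k(\ph_\nu^*e^\nu-e^\nu,\ \ph_\nu^*j^\nu-j^\nu)\big|\to0 .
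\end{equation}
\end{Pro}

\begin{proof}
We drop the index $\nu$. By the assumptions, $|e|$ is bounded from below in $U$. We may multiply $\rho$ by a small constant. So we may assume that, for $x_0\in K'$, the closed ball of center $x_0$ and radius $10\rho$ is embedded in $U$, and that the rescaled field
\begin{equation}\label{rescale}
x\mapsto|e(x_0)|^{-1}\,O^Te(x_0+\rho\,Ox),\qquad O\in SO(d),\quad O\ee_d=e(x_0)/|e(x_0)|,
\end{equation}
is within $c_d/2$ of $\ee_d$ in $C^1(\overline{B_{10}})$.

Let $(x_i)$ be a maximal $\rho$-separated subset of $K'$. It can be split into $L$ classes, with $L$ depending only on $d$, so that the balls $B(x_i,10\rho)$ of a same class are disjoint. Let $\chi_i$ be translates of a fixed cut-off dilated by $\rho$, equal to $1$ on $B(x_i,2\rho)$ and supported in $B(x_i,3\rho)$.

Consider the first class. In each of its balls, apply Lemma~\ref{lem.local} to the field \eqref{rescale} and to $W:=|e(x_i)|\,O^T(\chi_iZ)(x_i+\rho\,O\,\cdot)$. By \eqref{scale}, we can do so uniformly in $i$, with $r\to\infty$ and $\eta\to0$ slowly as $\nu\to\infty$. Scaling back, we obtain a deformation $\ph_1$ which satisfies the first estimate of \eqref{negl}, and hence the second one by the chain rule. By \eqref{energy}, the field $j/(e\cdot j)$ is transformed into $D\ph_1^{-1}\big(j/(e\cdot j)\big)\circ\ph_1$. Subtracting \eqref{normal} we get
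\begin{equation}\label{Znew}
Z(\ph_1^*e,\ph_1^*j)=D\ph_1^{-1}\Big(\big(1-\textstyle\sum\chi_i\big)Z\Big)\circ\ph_1,
\end{equation}
where the sum is over the first class. The new pair still satisfies \eqref{scale}, and for large $\nu$ its rescalings are within $c_d$ of $\ee_d$. We can therefore treat the $L$ classes one after the other. The composition $\ph:=\ph_1\circ\dots\circ\ph_L$ satisfies \eqref{negl}.

Suppose that the final field $Z$ does not vanish at some point $p_L\in U$, and define $p_{l-1}:=\ph_l(p_l)$ for $l=L,\dots,1$. By \eqref{Znew}, the point $p_{l-1}$ lies in no ball $B(x_i,2\rho)$ of class $l$, and the initial field $Z$ does not vanish at $p_0$. So $p_0\in K'$, and $|p_0-x_i|\le\rho$ for some $x_i$, say of class $l$. Since $|p_{l-1}-p_0|=o(\rho)$, this is a contradiction for large $\nu$.
\end{proof}

\subsection{Laminations and proof of the main result}
The next lemma shows that a lamination can be carried out by a change of variables.

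\begin{Lem}\label{lem.lam}
Let $(e,j)$ be a pair, $B$ a ball and $\xi$ a unit vector, with $e\cdot j>0$ and $j\cdot\xi>0$ on $\overline B\subset\Omega$. Let $p:\overline B\times\TT\to\RR$ and $q:\overline B\times\TT\to\xi^\perp$ be continuous, with zero mean in the second variable, and equal to $0$ for $x$ outside a compact subset of $B$. Assume that $(e+p\xi)\cdot(j+q)>0$ on $\overline B\times\TT$. Then for any $\eta>0$ there exist $\tau>0$ and an $\eta$-deformation $\ph$ supported in $B$ such that
\[
\big|\ph^*e-e-p(x,\xi\cdot x/\tau)\,\xi\big|+\big|\ph^*j-j-q(x,\xi\cdot x/\tau)\big|\le\eta\quad\mbox{in }B .
\]
\end{Lem}

\begin{proof}
By mollification we may assume that $p$ and $q$ are smooth. Set
\[
\gamma:=-\frac q{j\cdot\xi}+\Big(p+\frac{q\cdot e}{j\cdot\xi}\Big)\frac j{e\cdot j},\qquad
\Gamma(x,s):=\int_0^s\gamma(x,s')\,ds',\qquad \ph(x):=x+\tau\,\Gamma(x,\xi\cdot x/\tau).
\]
The function $\Gamma$ is periodic in $s$, and $D\ph=J+O(\tau)$ with $J:=I+\gamma\otimes\xi$. The adjugate matrix of $J$ is $(1+\gamma\cdot\xi)I-\gamma\otimes\xi$, whence
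\[
J^Te=e+(\gamma\cdot e)\,\xi=e+p\xi,\qquad \mathrm{adj}(J)\,j=j+(\gamma\cdot\xi)\,j-(j\cdot\xi)\,\gamma=j+q .
\]
Taking the scalar product gives $\det J\;(e\cdot j)=(e+p\xi)\cdot(j+q)>0$. So for small $\tau$, the map $\ph$ is a local diffeomorphism equal to the identity outside a compact subset of $B$. Being proper on $\RR^d$, it is a diffeomorphism. The required estimates hold with an error $O(\tau)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm.main} $i)$.}
If $j=\sigma_0e$ and $e\neq0$, then $Q_{\alpha,\beta}(e,j)=(\sigma_0-\alpha)(\sigma_0-\beta)|e|^2$. Shrinking $U$, we may assume that $\overline U$ is compact in $\Omega$, and that $Q_{\alpha',\beta'}(e,j)<0$ on $\overline U$ for some $\alpha<\alpha'<\beta'<\beta$. In particular $e\cdot j>0$ on $\overline U$. Consider the arc of hyperbola $\mathscr H$ and the bounded convex set $\mathscr C$ defined by
\[
\mathscr H:=\{(m,1/m):\alpha'<m<\beta'\},\qquad
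\mathscr C:=\{(m,r):m>0,\ mr\ge1,\ m+\alpha'\beta'r<\alpha'+\beta'\}.
\]
On $\mathscr C$, both $m$ and $1/r$ lie in $(\alpha',\beta')$.

\step{First step}{The pair is a simple laminate at each point.}
For a small constant $s_0>0$, define on $\overline U$ the continuous functions
\[
s:=\sqrt{\alpha'\beta'}\,\frac{|e\wedge j|}{e\cdot j}+s_0,\qquad m_0:=\frac{|j|^2}{e\cdot j}+s,\qquad \xi:=\frac{m_0e-j}{|m_0e-j|},\qquad c:=j\cdot\xi .
\]
Since $(m_0e-j)\cdot j=s\,e\cdot j>0$, the vector $\xi$ is well defined and $c>0$. Put $v:=e-(e\cdot\xi)\,\xi$ and
\[
r_0:=\frac{e\cdot\xi}{c}=\frac{m_0|e|^2-e\cdot j}{m_0\,e\cdot j-|j|^2}=\frac{|e|^2}{e\cdot j}+\frac{|e\wedge j|^2}{s\,(e\cdot j)^2}.
\]
Then $m_0r_0-1=|m_0e-j|^2/(s\,e\cdot j)>0$, and
\[
m_0+\alpha'\beta'r_0\le\alpha'+\beta'+\frac{Q_{\alpha',\beta'}(e,j)}{e\cdot j}+s_0 .
\]
So $z_0:=(m_0,r_0)$ takes its values in $\mathscr C$ if $s_0$ is small. For $z=(m,r)\in\mathscr C$, set
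\[
\mathcal S(x,z):=\big(v(x)+r\,c(x)\,\xi(x),\ \ m\,v(x)+c(x)\,\xi(x)\big).
\]
By construction $(e,j)(x)=\mathcal S(x,z_0(x))$. The two components of $\mathcal S(x,z)$ have a scalar product at least $c(x)^2/\beta'$. The second component equals $1/r$ times the first one if $z\in\mathscr H$, and also if $v(x)=0$. Note that $v=0$ outside $K$.

\step{Second step}{Construction of the laminates.}
We claim that for any compact set $\mathscr C_0\subset\mathscr C$ there is a continuous map $\zeta:\mathscr C_0\times\TT\to\mathscr H$ such that
\begin{equation}\label{loops}
\int_\TT\zeta(z,s)\,ds=z,\qquad\mbox{and}\qquad \zeta(z,\cdot)\equiv z\ \mbox{ if }z\in\mathscr H .
\end{equation}
Let $z=(m,r)\in\mathscr C_0$. The function on $\TT$ equal to $\beta'$ on $[0,\frac{m-\alpha'}{\beta'-\alpha'})$ and to $\alpha'$ elsewhere has the mean $m$. Its reciprocal has the mean $(\alpha'+\beta'-m)/(\alpha'\beta')>r$. Convolve it with a Poisson kernel close enough to the Dirac mass. We obtain a function $\hat\sigma(m,s)$, continuous in $(m,s)$, with values in $(\alpha',\beta')$, with mean $m$, and such that $\int_\TT\hat\sigma^{-1}ds>r$ for all $z\in\mathscr C_0$.

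The function $\kappa\mapsto\int_\TT\big(m+\kappa(\hat\sigma-m)\big)^{-1}ds$ is strictly convex on $[0,1]$, with the value $1/m$ and a zero derivative at $0$. So it takes the value $r$ at a unique $\kappa(z)\in[0,1)$, which is continuous in $z$ and vanishes on $\mathscr H$. The point of $\mathscr H$ with abscissa $m+\kappa(z)(\hat\sigma(m,s)-m)$ is the desired $\zeta(z,s)$.

\step{Third step}{Reduction of the anisotropy.}
Let $\rho>0$ be small, and let $x_1,\dots,x_I$ be a maximal $\rho$-separated subset of $K$. The balls $B^i:=B(x_i,2\rho)$ lie in a compact set $K'\subset U$ which contains $K$ and does not depend on $\rho$. Each point belongs to at most $5^d$ of them. Choose continuous functions $0\le\chi_i\le1$, compactly supported in $B^i$ and equal to $1$ on $\overline B(x_i,\rho)$. Put $\xi_i:=\xi(x_i)$, and let $\omega$ be the modulus of continuity of $\xi$.

Starting from $(e^0,j^0):=(e,j)$, we construct pairs $(e^i,j^i)$ and continuous maps $z_i:\overline U\to\mathscr C$ such that
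\begin{equation}\label{error}
\big|(e^i,j^i)(x)-\mathcal S(x,z_i(x))\big|\le C\,\omega(2\rho)\sum_{l\le i}1_{B^l}(x)+\frac iI\,\rho\qquad\mbox{on }\overline U,
\end{equation}
with $C$ independent of $\rho$. Assume that this is done up to $i-1$. Let $\zeta$ be associated with $\mathscr C_0:=z_{i-1}(\overline U)$, and set
\[
(\dot m,\dot r)(x,s):=\chi_i(x)\big(\zeta(z_{i-1}(x),s)-z_{i-1}(x)\big),\qquad
p:=\dot r\,c,\qquad q:=\dot m\,\big(v-(v\cdot\xi_i)\,\xi_i\big).
\]
By convexity $z_{i-1}+(\dot m,\dot r)\in\mathscr C$. The increment $(p\,\xi_i,q)$ differs from the corresponding increment $(\dot r\,c\,\xi,\dot m\,v)$ of $\mathcal S$ by at most $C\omega(2\rho)1_{B^i}$. The right-hand side of \eqref{error} tends to $0$ with $\rho$, uniformly in $i$. Hence, for small $\rho$, the positivity assumptions of Lemma~\ref{lem.lam} hold for $(e^{i-1},j^{i-1})$, $B^i$, $\xi_i$, $p$, $q$. Apply that lemma with $\eta:=\rho/I$, and let $(e^i,j^i)$ be the transformed pair. Then \eqref{error} holds with
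\[
z_i(x):=z_{i-1}(x)+(\dot m,\dot r)(x,\xi_i\cdot x/\tau).
\]

We have $z_i\in\mathscr H$ on $\overline B(x_i,\rho)$. By \eqref{loops}, a value which lies in $\mathscr H$ is not modified afterwards. So $z_I\in\mathscr H$ on $K$. By the first step, the second component of $\mathcal S(x,z_I(x))$ is a multiple of the first one on the whole of $\overline U$, with a factor in $(\alpha',\beta')$.

\step{Fourth step}{Conclusion.}
Taking $\rho=1/\nu$, we get transforms $(e^\nu,j^\nu)$ of $(e,j)$ by $(1/\nu)$-deformations which are the identity outside $K'$. They are uniformly bounded on $U$, $e^\nu\cdot j^\nu$ is bounded from below, and $Z(e^\nu,j^\nu)\to0$ uniformly in $U$. Moreover, $e^\nu\cdot j^\nu/|e^\nu|^2$ lies within $o(1)$ of $[\alpha',\beta']$.

Each of these pairs is smooth. So we can choose $\rho_\nu\le1$ such that $\rho_\nu^k$ times the $k$-th derivatives of $e^\nu$, $j^\nu$ and $Z(e^\nu,j^\nu)$ are at most $1/\nu$ on $U$, for $1\le k\le\nu$. Then \eqref{scale} holds. Proposition~\ref{pro.exact} provides a further $o(1)$-deformation which cancels $Z$ and changes the fields by $o(1)$ uniformly. For large $\nu$, the composition $\ph$ of the two deformations satisfies \eqref{goal}, with $\sigma:=\ph^*e\cdot\ph^*j/|\ph^*e|^2\in(\alpha,\beta)$ in $U$, and $\sigma:=\sigma_0$ outside $U$. The two formulas agree in $U$ outside a compact set, so $\sigma$ is smooth. \qed

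\medskip
\noindent{\bf Proof of Theorem~\ref{thm.main} $ii)$.}
Let $(e^\nu,j^\nu)$ be the transform of $(e,j)$ by a $(1/\nu)$-deformation $\ph_\nu$, with $j^\nu=\sigma_\nu e^\nu$ and $\alpha\le\sigma_\nu\le\beta$. We work in a ball where $e=\nabla u$, and $\chi\ge0$ denotes a test function. By \eqref{energy},
\begin{equation}\label{divcurl}
\int\chi\,e^\nu\cdot j^\nu=\int(\chi\circ\ph_\nu^{-1})\,e\cdot j\longrightarrow\int\chi\,e\cdot j .
\end{equation}
So $e^\nu$ and $j^\nu$ are bounded in $L^2_{\rm loc}$, and $e^\nu=\nabla(u\circ\ph_\nu)\rightharpoonup e$. Let $g_\nu$ be the $l$-th component of $\ph_\nu^{-1}$, so that $j^\nu_l=\det(D\ph_\nu)\,(j\cdot\nabla g_\nu)\circ\ph_\nu$. The functions $j\cdot\nabla g_\nu=\dv(g_\nu j)$ are bounded in $L^1_{\rm loc}$, and they converge to $j_l$ as distributions, hence as measures. Therefore
\[
\int\chi\,j^\nu_l=\int(\chi\circ\ph_\nu^{-1})\,j\cdot\nabla g_\nu\longrightarrow\int\chi\,j_l,
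\]
that is, $j^\nu\rightharpoonup j$.

The function $Q_{\alpha,\beta}(e,j)+(\alpha+\beta)\,e\cdot j$ is the squared sum of the singular values of the $d\times2$ matrix $(j,\sqrt{\alpha\beta}\,e)$. It is the square of a norm, hence convex. Since $Q_{\alpha,\beta}(e^\nu,j^\nu)\le0$, weak lower semicontinuity and \eqref{divcurl} give $\int\chi\,Q_{\alpha,\beta}(e,j)\le0$. \qed

\subsection{Realizability in the torus}
Let $\Omega$ be a torus. The \emph{rotation set} of a smooth field $j$ is the compact convex set
\[
C_j:=\Big\{\int_\Omega j\,d\mu:\ \mu\mbox{ is a probability measure invariant under the flow of }j\Big\}.
\]

\begin{Thm}\label{thm.torus}
Let $j$ be a smooth divergence free field in the torus. Assume that at each zero of $j$, if any, the matrix $Dj$ has $d$ distinct non-zero eigenvalues. Then the following assertions are equivalent:
\begin{itemize}
\item[$(i)$] $j=Ae$ for a smooth curl free field $e$ and a smooth symmetric positive definite matrix field $A$ in the torus;
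\item[$(ii)$] for some orientation-preserving diffeomorphism $\ph$ of the torus, $\ph^*j$ is the product of a smooth positive function and a curl free field;
\item[$(iii)$] for any $\ep>0$, assertion $(ii)$ holds with an $\ep$-deformation.
\end{itemize}
If $j$ does not vanish, they are also equivalent to:
\begin{itemize}
\item[$(iv)$] $0\notin C_j$.
\end{itemize}
\end{Thm}

\begin{proof}
Clearly $(iii)\Rightarrow(ii)$. If $\ph^*j=\sigma\,\ph^*e$, then $(i)$ holds with $A\circ\ph:=\sigma\,D\ph\,D\ph^T/\det D\ph$.

\smallskip\noindent
$(i)\Rightarrow(iii)$. If $j$ does not vanish, apply Theorem~\ref{thm.main} and Remark~\ref{rem.large}. Otherwise, we first make the current isotropic near each of its finitely many zeros.

Let $0$ be such a zero. After the linear change of variables $A(0)^{1/2}O$ with a suitable $O\in SO(d)$, we have near $0$
\[
e=\nabla u,\qquad u=\tfrac12\,x\cdot\Lambda x+O(|x|^3),\qquad j=\kappa\Lambda x+O(|x|^2),
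\]
where $\kappa>0$, and $\Lambda$ is diagonal with distinct non-zero entries $\lambda=(\lambda_1,\dots,\lambda_d)$.

We show that $j/\kappa$ is formally conjugate to a gradient. Let $v$ be a homogeneous polynomial field of degree $k\ge2$. Conjugation by $\id+v$ does not change the terms of lower degree, and it adds $\mathcal Lv:=\Lambda v-(\Lambda x\cdot\nabla)v$ to the term of degree $k$. The monomial $x^m\ee_i$ is an eigenvector of $\mathcal L$, with the eigenvalue $\lambda_i-m\cdot\lambda$. If this eigenvalue is $0$, then $x^m\ee_i$ differs from $\nabla(x^mx_i)/(m_i+1)$ by multiples of the monomials $(x^mx_i/x_l)\,\ee_l$, $l\ne i$, whose eigenvalues $2(\lambda_l-\lambda_i)$ are not $0$. So any term of degree $k$ is a gradient modulo the range of $\mathcal L$, and the claim follows by induction on $k$.

By the Sternberg--Chen theorem \cite{Che}, two smooth vector fields with the same Taylor series at a hyperbolic zero are conjugate by a smooth local diffeomorphism tangent to the identity. Together with Borel's lemma, this gives such a diffeomorphism $h$ and a smooth function $\tilde u=\frac12x\cdot\Lambda x+O(|x|^3)$ with
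\[
h^*j=\kappa\det(Dh)\,\nabla\tilde u\quad\mbox{near }0 .
\]
Let $\chi$ be a cut-off equal to $1$ near $0$, and replace the potential $u\circ h$ by $u\circ h+\chi(x/\rho)\,(\tilde u-u\circ h)$. Its gradient is modified by $O(|x|^2)$, uniformly in $\rho$. As $h^*e\cdot h^*j\ge c|x|^2$, the scalar product with $h^*j$ remains positive outside $0$ for small $\rho$.

Any germ of orientation-preserving diffeomorphism which fixes a point is the germ of a deformation supported in an arbitrarily small ball. Hence, after an $(\ep/2)$-deformation, $j$ belongs to a pair $(\tilde e,\tilde\jmath)$ such that $\tilde\jmath=\sigma_0\tilde e$ near the zeros, with $\sigma_0$ smooth and positive, and $\tilde e\cdot\tilde\jmath>0$ outside the zeros. We conclude by Theorem~\ref{thm.main}, where $K$ is the complement of small balls around the zeros, $\alpha=1/\beta$, and $\beta$ is large.

\smallskip\noindent
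$(i)\Leftrightarrow(iv)$ when $j$ does not vanish. This is Schwartzman's argument \cite{Sch}. If $(i)$ holds and $\mu$ is invariant, then $\langle e\rangle\cdot\int j\,d\mu=\int e\cdot j\,d\mu>0$, so $0\notin C_j$.

Conversely, choose $\xi$ with $\xi\cdot\zeta>0$ for all $\zeta\in C_j$, and let $X$ be the flow of $j$ in $\RR^d$. There is $T>0$ such that $\xi\cdot(X(T,x)-x)>0$ for all $x$. Indeed, otherwise the averages over longer and longer trajectories would accumulate on an invariant measure with $\xi\cdot\int j\,d\mu\le0$. The function $u(x):=\int_0^T\xi\cdot X(t,x)\,dt$ has a periodic gradient $e$, and $e\cdot j=\xi\cdot(X(T,x)-x)>0$. Then $(i)$ holds with
\[
A:=\frac{j\otimes j}{e\cdot j}+I-\frac{e\otimes e}{|e|^2}.\qedhere
\]
\end{proof}

For electric fields, the obstruction found in \cite{BMT} disappears altogether.

\begin{Cor}
Let $e$ be a smooth non-vanishing curl free field in the torus. For any $\ep>0$ there exist an $\ep$-deformation $\ph$ and a smooth periodic $\sigma>0$ such that $\dv(\sigma\,\ph^*e)=0$.
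\end{Cor}

\begin{proof}
By Calabi's theorem \cite{Cal}, a closed one-form without zeros on a closed manifold is harmonic for some Riemannian metric $g$. So $j:=\sqrt{\det g}\;g^{-1}e$ is divergence free and $e\cdot j>0$. Apply Theorem~\ref{thm.main} and Remark~\ref{rem.large}.
\end{proof}

\section{Examples and counter-examples in dimension three}\label{s.exa}
Here $d=3$, and we write $x=(y,x_3)$. The currents constructed below have no stagnation point, and they satisfy \eqref{Frob} since they are isotropic.

\subsection{Isotropic conductors with a prescribed return map}

\begin{Pro}\label{pro.return}
Let $F$ be a smooth area-preserving diffeomorphism of $\RR^2$ such that $F-\id$ is $\ZZ^2$-periodic, and let $\beta>1$. For any large enough $L$, there exist smooth functions $\sigma$ and $u$ such that:
\begin{itemize}
\item $\sigma$ and $u-x_3$ are $(\ZZ^2\times L\ZZ)$-periodic, and $1/\beta<\sigma<\beta$;
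\item $\dv(\sigma\nabla u)=0$ and $\nabla u\neq0$ in $\RR^3$, while $\sigma=1$ and $u=x_3$ near the planes $\{x_3\in L\ZZ\}$;
\item for every $y$, the current line issued from $(y,0)$ meets the plane $\{x_3=L\}$ at $(F(y),L)$.
\end{itemize}
If $\beta$ is large enough, one can take $L=1$.
\end{Pro}

\begin{proof}
The diffeomorphism of $\TT^2$ induced by $F$ is smoothly isotopic to the identity \cite{EaEe}, and the isotopy can be made area-preserving \cite{Mos}. Composing with a loop of translations, we see that $F$ is the time-one map of a smooth periodic field $V(y,t)$ with $\dv_yV=0$, which vanishes for $t$ near $0$ and $1$. On $\TT^2\times\RR/L\ZZ$, consider the pair
\[
e:=\ee_3,\qquad j:=\big(L^{-1}V(y,x_3/L),\,1\big).
\]
The return map of $j$ is $F$, and $j=e$ near $\{x_3=0\}$. Moreover
\[
Q_{1/\beta,\beta}(e,j)=\big(1+|V|/L\big)^2+1-\beta-1/\beta,
\]
which is negative if $L$ or $\beta$ is large. Apply Theorem~\ref{thm.main} with $\overline U$ disjoint from $\{x_3=0\}$, and take $u:=\ph_3$.
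\end{proof}

Katok \cite{Kat} constructed a smooth area-preserving Bernoulli diffeomorphism of $\TT^2$ with non-zero Lyapunov exponents. It is transported from a disc, and is homotopic to the identity. So for any $\beta>1$ there is a smooth periodic conductivity $1/\beta<\sigma<\beta$ whose current is ergodic in the torus, and has a positive Lyapunov exponent almost everywhere. Stream functions do exist in $\RR^3$ for this current, since they can be transported from a plane. But their gradients cannot both be bounded, and they put no constraint on the transport.

\subsection{An isotropic medium with transverse dispersion}
Fix $\beta>1$. Let $\sigma$, $u$, $L$ be given by Proposition~\ref{pro.return} for the composition of two shears
\[
F:=\id+\Delta,\qquad \Delta(y):=\big(\sin2\pi y_2,\ \sin2\pi(y_1+\sin2\pi y_2)\big).
\]
Let $(\omega_k)_{k\in\ZZ}$ be independent and uniformly distributed in $\TT^2$. For $kL\le x_3\le(k+1)L$, set
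\[
\sigma_\omega(x):=\sigma(y-\omega_k,x_3),\qquad u_\omega(x):=u(y-\omega_k,x_3).
\]
These functions are smooth in $\RR^3$, the difference $u_\omega-x_3$ is bounded, and $\dv(\sigma_\omega\nabla u_\omega)=0$. A uniform random vertical shift makes the medium statistically homogeneous.

The points $y^k$ where a current line crosses the planes $\{x_3=kL\}$ satisfy
\[
y^{k+1}=y^k+\Delta(y^k-\omega_k).
\]
The variable $y^k-\omega_k$ is uniform in $\TT^2$ and independent of $\omega_0,\dots,\omega_{k-1}$. So the increments are independent and identically distributed, with mean $0$ and covariance $\frac12I$. Each current line thus performs an exact random walk, and
\[
\mathbb E\,|y^k-y^0|^2=k .
\]
For a plume released uniformly on $[0,1]^2$, the center of mass does not move in any realization, because each layer preserves the area and $\Delta$ has zero mean. The expected variance of the plume about its center is therefore $k+1/6$. Hence the transverse dispersivity is positive and finite, without any molecular diffusion, in a smooth isotropic medium of arbitrarily low contrast. This example says nothing about its value in specific models such as log-normal media.

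\subsection{Generic isotropic conductors are chaotic}
For a smooth positive function $\sigma$ on $\TT^3$, let $u_\sigma$ solve $\dv(\sigma\nabla u_\sigma)=0$ with $u_\sigma-x_3$ periodic. Let $\mathscr O$ be the set of those $\sigma$ for which $\nabla u_\sigma$ does not vanish. By Schauder's estimates, $\mathscr O$ is open in the $C^\infty$ topology and contains all smooth $\sigma$ close to $1$ in $C^1$.

\begin{Pro}\label{pro.generic}
For $\sigma$ in an open and dense subset of $\mathscr O$, the flow of $\sigma\nabla u_\sigma$ in $\TT^3$ has a hyperbolic closed orbit with a transverse homoclinic orbit. In particular, it has positive topological entropy.
\end{Pro}

\begin{proof}
The property persists under $C^1$-small perturbations of the current, so it is open. To prove density, let $\sigma\in\mathscr O$, $e:=\nabla u_\sigma$ and $j:=\sigma e$. The map $u_\sigma:\TT^3\to\TT$ is a fibration, and its fiber $\Sigma$ is connected because $u_\sigma$ is onto at the level of fundamental groups. The time-one map $F:\Sigma\to\Sigma$ of $X:=j/(e\cdot j)$ preserves the area form $\varpi$ given by the flux of $j$.

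By the theorem of Le Calvez and Sambarino \cite[Theorem~1.1]{LeSa}, a $C^\infty$-generic area-preserving diffeomorphism of a closed orientable surface has a hyperbolic periodic point with a transverse homoclinic intersection. Let $F_\nu\to F$ be such maps. Join the identity to $F^{-1}\circ F_\nu$ along short geodesics, and correct this path by Moser's method \cite{Mos}. We find $\varpi$-preserving fields $W_\nu(y,t)$ on $\Sigma$, vanishing for $t$ near $0$ and $1$ and tending to $0$ in $C^\infty$, whose time-one maps are $F^{-1}\circ F_\nu$.

Use the coordinates $(y,t)\in\Sigma\times[0,1]$ defined by the flow of $X$. There $X=\partial_t$, and the measure $(e\cdot j)\,dx$ is $dt\wedge\varpi$. So $j^\nu:=(e\cdot j)(X+W_\nu)$ is divergence free, tends to $j$ in $C^\infty$, and has the return map $F_\nu$.

Proposition~\ref{pro.exact} applies to $(e,j^\nu)$, with $K'=U=\TT^3$ and $\rho_\nu=1$. It gives $\ph_\nu^*j^\nu=\sigma_\nu\,\ph_\nu^*e$, with $\sigma_\nu\to\sigma$ in $C^\infty$. As $\langle\ph_\nu^*e\rangle=\ee_3$, we have $\ph_\nu^*e=\nabla u_{\sigma_\nu}$. The return map of $\sigma_\nu\nabla u_{\sigma_\nu}$ is conjugate to $F_\nu$, which concludes the proof.
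\end{proof}

\begin{thebibliography}{99}

\bibitem{AgCa}{\sc A.~Agrachev \& M.~Caponigro}: ``Controllability on the group of diffeomorphisms'', {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 26} (2009), 2503--2509.

\bibitem{ADK}{\sc S.~Attinger, M.~Dentz \& W.~Kinzelbach}: ``Exact transverse macro dispersion coefficients for transport in heterogeneous porous media'', {\em Stoch. Environ. Res. Risk Assess.}, {\bf 18} (2004), 9--15.

\bibitem{Bri}{\sc M.~Briane}: ``Isotropic realizability of fields and reconstruction of invariant measures under positivity properties. Asymptotics of the flow by a non-ergodic approach'', arXiv:1901.09675.

\bibitem{BM}{\sc M.~Briane \& G.W.~Milton}: ``Isotropic realizability of current fields in $\RR^3$'', arXiv:1409.7658.

\bibitem{BMT}{\sc M.~Briane, G.W.~Milton \& A.~Treibergs}: ``Which electric fields are realizable in conducting materials?'', {\em ESAIM: Math. Model. Numer. Anal.}, {\bf 48} (2014), 307--323.

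\bibitem{Cal}{\sc E.~Calabi}: ``An intrinsic characterization of harmonic one-forms'', in {\em Global Analysis (Papers in Honor of K.~Kodaira)}, Univ. Tokyo Press, 1969, 101--117.

\bibitem{Che}{\sc K.-T.~Chen}: ``Equivalence and decomposition of vector fields about an elementary critical point'', {\em Amer. J. Math.}, {\bf 85} (1963), 693--722.

\bibitem{EaEe}{\sc C.J.~Earle \& J.~Eells}: ``A fibre bundle description of Teichm\"uller theory'', {\em J. Differential Geom.}, {\bf 3} (1969), 19--43.

\bibitem{Gro}{\sc M.~Gromov}: {\em Partial Differential Relations}, Springer, Berlin, 1986.

\bibitem{Hor}{\sc L.~H\"ormander}: ``The boundary problems of physical geodesy'', {\em Arch. Rational Mech. Anal.}, {\bf 62} (1976), 1--52.

\bibitem{JSBD}{\sc I.~Jankovi\'c, D.R.~Steward, R.J.~Barnes \& G.~Dagan}: ``Is transverse macrodispersivity in three-dimensional groundwater transport equal to zero? A counterexample'', {\em Water Resour. Res.}, {\bf 45} (2009).

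\bibitem{Kat}{\sc A.~Katok}: ``Bernoulli diffeomorphisms on surfaces'', {\em Ann. of Math.}, {\bf 110} (1979), 529--547.

\bibitem{KuJa}{\sc J.~Kurzweil \& J.~Jarn\'{\i}k}: ``Limit processes in ordinary differential equations'', {\em Z. Angew. Math. Phys.}, {\bf 38} (1987), 241--256.

\bibitem{LeSa}{\sc P.~Le Calvez \& M.~Sambarino}: ``Homoclinic orbits for area preserving diffeomorphisms of surfaces'', {\em Ergodic Theory Dynam. Systems}, {\bf 42} (2022); arXiv:1912.06792.

\bibitem{LDBL}{\sc D.R.~Lester, M.~Dentz, A.~Bandopadhyay \& T.~Le Borgne}: ``Fluid deformation in isotropic Darcy flow'', {\em J. Fluid Mech.}, {\bf 945} (2022).

\bibitem{LTMD}{\sc D.R.~Lester, M.G.~Trefry, G.~Metcalfe \& M.~Dentz}: ``Is chaotic advection inherent to heterogeneous Darcy flow?'', arXiv:2412.05419.

\bibitem{MaSp}{\sc A.~Marino \& S.~Spagnolo}: ``Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$'', {\em Ann. Scuola Norm. Sup. Pisa}, {\bf 23} (1969), 657--673.

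\bibitem{Mil}{\sc G.W.~Milton}: {\em The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{Mos}{\sc J.~Moser}: ``On the volume elements on a manifold'', {\em Trans. Amer. Math. Soc.}, {\bf 120} (1965), 286--294.

\bibitem{Nas1}{\sc J.~Nash}: ``$C^1$ isometric imbeddings'', {\em Ann. of Math.}, {\bf 60} (1954), 383--396.

\bibitem{Nas2}{\sc J.~Nash}: ``The imbedding problem for Riemannian manifolds'', {\em Ann. of Math.}, {\bf 63} (1956), 20--63.

\bibitem{OAI}{\sc OpenAI}: ``Nonuniqueness for bounded measurable scalar conductivities in three dimensions'', preprint, September 2026, github.com/openai/math.

\bibitem{PSS}{\sc J.B.~Pendry, D.~Schurig \& D.R.~Smith}: ``Controlling electromagnetic fields'', {\em Science}, {\bf 312} (2006), 1780--1782.

\bibitem{Rai}{\sc U.E.~Raitums}: ``The extension of extremal problems connected with a linear elliptic equation'', {\em Soviet Math. Dokl.}, {\bf 19} (1978), 1342--1345.

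\bibitem{Sch}{\sc S.~Schwartzman}: ``Asymptotic cycles'', {\em Ann. of Math.}, {\bf 66} (1957), 270--284.

\bibitem{Syl}{\sc J.~Sylvester}: ``An anisotropic inverse boundary value problem'', {\em Comm. Pure Appl. Math.}, {\bf 43} (1990), 201--232.

\bibitem{Tar}{\sc L.~Tartar}: {\em The General Theory of Homogenization: A Personalized Introduction}, Springer, Berlin, 2009.

\end{thebibliography}
\end{document}
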